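# Return words and Makanin–Razborov diagrams of pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sela proved that the solutions to a system of equations over a free semigroup are encoded by finitely many resolutions, each of which has a generic sequence of solutions. We give a short proof. Solutions are shortened by cutting them into return words, which preserves positivity and treats surface and Levitt components together. Finiteness follows from a Baire category argument. The generic sequences converge to the decompositions in the diagram with no further refinement.

## 1. Introduction

Equations over a free semigroup lie close to the limit of what can be decided. Quine showed that the full first order theory is undecidable [Qu], whereas Makanin found an algorithm that tests a system for solvability [Ma]. Describing all the solutions is a separate problem. Over a free group it was solved by Razborov [Ra], whose description was reworked in [Kh-My] and, geometrically, in [Se1]. Over a free semigroup, recompression produces the solutions from a finite automaton ([Je], [DJP]). The geometric description, a Makanin–Razborov diagram, is due to Sela [Se2, Theorem 9.10]. This is the theorem that we reprove.

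Read a system of word equations as a presentation of a group $G$, and let $S\subset G$ be the semigroup that the unknowns generate. The solutions are the homomorphisms $G\to F_k$ that send $S$ to positive words. The theorem reduces all of them, by modular transformations and passage to quotients, to substitutions in the edges of finitely many directed graphs.

There are two difficulties that do not arise in [Se1]. The transformations have to keep $S$ positive. In addition, every decomposition whose modular group is used has to be the limit of a sequence of positive solutions. In [Se2] the first is handled by separate procedures for axial, surface and Levitt components. The second is handled by constructing infinite sequences of decompositions and repeatedly replacing their tails by a dominating decomposition. The later paper [Se3] has a quicker construction for sets of tuples in groups, but it returns to [Se2] for generic sequences.

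We work throughout with presentations whose relations are equalities between positive words. Outside the periodic case, we cut a solution at the occurrences of a short nonperiodic subword. This gives a new presentation of the same group, of a size that does not depend on the subword. Two of these presentations are isomorphic, and the isomorphism is a positive substitution. Running it backwards shortens solutions, and running it forwards produces generic ones. A Baire category argument then shows that finitely many such reductions suffice. We do not run the Rips machine, and we use neither JSJ decompositions, accessibility, nor Bulitko's lemma.

Several ideas are borrowed.

- Pairs, special edges, shortening and the final compactness argument come from [Se2].
- Our presentations are a form of Makanin's generalized equations. Razborov obtained automorphisms from their repetition.
- The closest earlier argument is that of Dahmani and Guirardel [Da-Gu]. Our refinements correspond to their prelaminations, and they too pass to a limit measure and shorten when a band complex repeats. They obtain the repetition from the Rips machine, and their goal is decidability.
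- Return words are used as in [Du]. Counting occurrences near the cuts of an equation goes back to [Pl-Ry], and is central in [Je].
- Part of Lemma 5.2 is a version of the separation properties of leaf spaces studied in [GLP2] and [Le-Pa].

Section 2 defines resolutions. Section 3 introduces positive presentations, and Section 4 shortens their solutions. In Section 5 we construct generic sequences, and in Section 6 we construct the diagram (Theorem 6.2). No result of [Se2] is used.

## 2. Pairs, decompositions and resolutions

Fix $k\ge2$, and let $FS_k$ be the semigroup of nonempty positive words in $F_k$. A *pair* $(S,G)$ is a group $G$ with a subsemigroup $S=\langle s_1,s_2,\dots\rangle$ that is finitely generated and generates $G$ as a group. A *pair homomorphism* is a homomorphism $h:G\to F_k$ with $h(S)\subset FS_k$.

Every sequence comes with a nonprincipal ultrafilter on its indices, and statements about a sequence are meant for almost all indices. Thus finite combinatorial data are constant along a sequence, and bounded real sequences converge. Ordinary convergence is recovered at the end by passing to a diagonal subsequence.

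Given a sequence of homomorphisms from a finitely generated group to a free group, the quotient by the elements that it kills is its *limit group*. The sequence is *faithful* if it kills no nontrivial element. We use the following facts ([Se1], [Kh-My]).

- Limit groups are finitely presented. Hence a sequence factors through its limit group.
- Their abelian subgroups are free abelian of finite rank. Their maximal abelian subgroups are malnormal, and commutation is transitive on nontrivial elements.
- There is no infinite chain of proper epimorphisms between limit groups.

A sequence *converges* to an action on a real tree $Y$ if the rescaled actions on the Cayley tree, based at the identity, do so.

A *transverse covering* of $Y$ is an invariant family of closed subtrees such that two members meet in at most a point, and every arc is covered by finitely many members. The incidence graph of the members and their intersection points is a tree, the *skeleton* [Gu, §1.3]. We add to it finitely many orbits of marked points, including the base point.

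**Definition 2.1.** Suppose that $L$ acts on $Y$, with a transverse covering that consists of finitely many orbits of directed *special* segments with trivial stabilizers, and at most one further orbit. The subtrees in this further orbit are called *central*, and are required to be of one of two kinds:

1. a line or a segment, whose setwise stabilizer is nontrivial and abelian;
2. an indecomposable geometric tree with trivial arc stabilizers that is not a line.

The *associated decomposition* $\Lambda$ is the quotient of the skeleton, with the special segments regarded as edges. The vertices that come from points are called *rigid*.

Here *geometric* means dual to a finite foliated complex. *Indecomposable* means that any arc is covered by finitely many translates of any other, with consecutive translates overlapping in an arc. By Rips' classification ([Be-Fe], [GLP1]), a tree of the second kind is of surface type or of Levitt type. Its stabilizer is called a *QH* or a *Levitt* vertex group accordingly. The classification is needed only to name these vertices.

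One convention needs comment. The edges at a Levitt vertex carry point stabilizers of its component. In [Se2] these are taken to be trivial, which makes the vertex group free. We do not assume this: Levitt components with nontrivial point stabilizers arise in the theory of free products [Ho], and we see no reason to exclude them here. We collapse any edges at a Levitt vertex that have nontrivial stabilizers. The Levitt vertex group is then a free factor, joined to the rest by trivial edges as in [Se2], and all the edge groups of $\Lambda$ are trivial or abelian. If the point stabilizers are trivial, nothing is collapsed and the two conventions agree.

**Definition 2.2.** An endomorphism $\tau$ of $L$ is *modular* for $\Lambda$ if there is a function $z$, from the rigid vertices of the skeleton to $L$, such that:

- $z=1$ at the base point, and $z(gv)=\tau(g)z(v)g^{-1}$;
- $z$ takes the same value at the two ends of a special edge;
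- $z(v)^{-1}z(v')$ stabilizes $u$ whenever $v$ and $v'$ are adjacent to a central vertex $u$.

If the central vertex is not abelian, we also require that $\tau$ have an inverse of the same form.

So $\tau$ is a conjugation on each rigid group, and it extends an endomorphism of the central group that is a conjugation on each edge group. At a QH vertex these are mapping classes of the surface and Dehn twists. At a Levitt vertex they are automorphisms of the Levitt group. At an abelian vertex they are Dehn twists and changes of the non-elliptic generators, that is, the generalized Dehn twists of [Se2].

We let $\Lambda$-*equivalence* be the equivalence relation generated by $h\sim h\tau$ for modular $\tau$. If $\tau$ is not invertible, we require that $h\tau$ be nontrivial on the central group.

**Definition 2.3.** A *resolution* of $(S,G)$ is a chain of quotient maps
$$(S,G)\xrightarrow{\eta_0}(S_1,L_1)\xrightarrow{\eta_1}\cdots\xrightarrow{\eta_{f-1}}(S_f,L_f),$$
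with a decomposition $\Lambda_i$ of each $L_i$, where $\Lambda_f$ is a directed graph with trivial stabilizers.

A pair homomorphism $h$ *factors through* the resolution if there are pair homomorphisms $h^i$ of $(S_i,L_i)$ with the following properties: $h=h^1\eta_0$, each $h^{i+1}\eta_i$ is $\Lambda_i$-equivalent to $h^i$, and $h^f$ is obtained by substituting elements of $FS_k$ for the edges of $\Lambda_f$.

## 3. Positive presentations and their refinements

**Definition 3.1.** A *chart* is a finite connected 2-complex $X$ with a base vertex and directed edges. Each cell is a relation $u=v$ between two nonempty directed paths with the same ends. Some of the edges that lie on no cell are declared *special*. We assume that $L=\pi_1X$ is a limit group. We write $\mathcal G$ for the fundamental groupoid on the vertices, and call its elements *arrows*.

A *solution* of $X$ is a homomorphism $h:\mathcal G\to F_k$ that sends every edge into $FS_k$. Replacing the value of each special edge $e$ by a new free generator $t_e$ gives a homomorphism $h^\sharp$. A sequence of solutions is *faithful* if $h_n^\sharp$ is faithful on $L$.

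A *cocycle* is a homomorphism $\mathcal G\to\mathbb R$ that vanishes on the special edges. We let $d(X)$ be the dimension of the space of cocycles.

A map between charts, or from a directed graph to a chart, is *positive* if it is onto on 1-skeleta, sends edges to nonempty directed paths, and sends special edges to special edges.

**Lemma 3.2.** *Let $\Gamma$ be a finite connected directed graph with some special edges. Let $h_n$ assign elements of $FS_k$ to its edges, and let $L$ be the limit group of $h_n^\sharp$ on $\pi_1\Gamma$. Then there is a positive map from $\Gamma$ to a chart $X$ that induces $\pi_1\Gamma\to L$, and $h_n$ comes from a faithful sequence of solutions of $X$.*

*Proof.* The generators $t_e$ are free, so $L$ is obtained by attaching finitely many discs along loops that avoid the special edges. The value of each such loop cancels completely. Draw the cancellation as a system of disjoint arcs in the disc. Parallel arcs form boundedly many bands, and each band matches two equally labelled segments of edges.

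Subdivide the edges at the corners of the bands, and collapse each complementary region to a point. The bands become the cells of a complex $X$ that does not depend on $n$. Collapsing connected sets gives a surjection $L\to\pi_1X$. It is injective because $h_n^\sharp$ factors through it. ∎

A *simplification* of $X$ is a positive map to a chart $X'$ that is an isomorphism on $\pi_1$, with $d(X')<d(X)$. A sequence of solutions is *regular* if it is faithful and does not come from any simplification.

For example, if a non-special edge lies on no cell, then declaring it special is a simplification. To expose such edges we may first *tidy* the chart: collapse every cell of the form $e=e'$, where $e,e'$ are distinct edges, and delete every cell $e=e$. Tidying changes neither $\mathcal G$ nor the solutions.

### Cuts

A solution gives each edge a length, which we call its *true length*. It fills each cell $u=v$ with *rungs*, which join the points of $u$ and $v$ at equal distance from their source. Fix a regular sequence, and consider a rung that starts at a vertex $y$ in the interior of $u$ or $v$.

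- If the rung ends inside an edge, subdivide that edge and collapse the rung. The cell splits in two, and $\mathcal G$ is unchanged.
- If it ends at $y$, it is a loop killed by the sequence, hence trivial in $L$. Again the cell splits and $\mathcal G$ is unchanged.
- It cannot end at another vertex, since collapsing it would be a simplification.

We call this operation a *cut*. A *refinement* of $X$ is the result of finitely many cuts. It has the same vertices, groupoid and cocycles as $X$, and its solutions are among those of $X$. Two refinements solved by a regular sequence have a common refinement solved by it: make both sets of cuts.

### Weights

A *weight* of a regular sequence is a nonzero cocycle $\mu$ that is nonnegative on the edges of every refinement that the sequence solves. If $X$ has a non-special edge, the limit of the normalized true lengths of the non-special edges is a weight.

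Fix a weight. A non-special edge is *active* if $\mu(e)>0$, and *null* otherwise. We identify an active edge with the interval $(0,\mu(e))$. The definition of a weight gives the following rule.

> **(O)** If two vertices or ends of cut rungs on one side of a cell have different $\mu$-coordinates, then they occur in the same order for the true lengths.

In each cell, match the points at equal $\mu$-distance from the source. This gives finitely many *transfers*, which are translations between open subintervals of active edges. We include their inverses. A transfer from $e$ in $u=u_1eu_2$ to $e'$ in $v=v_1e'v_2$ has the *label* $u_1^{-1}v_1\in\mathcal G$.

A *chain* is a composition of transfers with nonempty domain. Its label $\gamma$ is the product of their labels, and it shifts coordinates by $-\mu(\gamma)$.

**Lemma 3.3.** *Let a chain from $e$ to $e'$ have domain $(\alpha,\beta)$ and label $\gamma$. Then the rungs of the same cells match a nondegenerate segment $w$ of $e$ with a segment $w'$ of $e'$. If $w$ is maximal, the rungs through its ends can be cut. After these cuts,*
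$$e=e_1we_2,\qquad e'=e_1'w'e_2',\qquad e_1=\gamma e_1',\qquad w=w'\ \text{ in }\mathcal G,$$
*where $\mu(e_1)=\alpha$ and $\mu(e_1w)=\beta$.*

*Proof.* We use induction on the length of the chain. Suppose that the next transfer goes from $e'$ to $e''$. Cut its cell along the rungs from the ends of $w'$ and of $e''$. The $\mu$-intervals of $w'$ and $e''$ overlap. By (O) the segments themselves overlap, and the ends of the overlap have the required $\mu$-coordinates. Each of these ends is an end of $w'$ or of $e''$, so rungs along the chain join it to a vertex of $X$. ∎

For a chain from $e$ to itself, the paths $e_1$ and $e_1'$ are both prefixes of $e$. This has two consequences.

**(a)** If $\gamma$ lies in the commutator subgroup of the group of loops, then $\gamma=1$. Indeed, the two prefixes have the same true length, so the sequence kills $\gamma$.

**(b)** In the refinement, $\gamma e=e_1w'e_2'$ and $\gamma^{-1}e=e_1'we_2$ are nonempty directed paths. If $\gamma\ne1$, then after possibly inverting it we have $\gamma=e_1'te_1'^{-1}$, where $t$ is a nonempty directed loop. Then $\gamma^me$ is a nonempty directed path for all $m\geq0$.

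## 4. Return words and shortenings

By a *system* we mean a family of labelled translations between open subintervals of the active edges that is closed under composition and inversion, satisfies (a), and in which a map with label $\gamma$ has shift $-\mu(\gamma)$. The chains form a system. A larger one will appear in Section 5.

A label *acts* on an open interval $U\subset e$ if every point of $U$ is in the domain of a map from $e$ to $e$ with that label. A system is called:

- *periodic*, if there is an interval on which nontrivial labels with arbitrarily small shifts act (shift zero is allowed);
- *abelian*, if there is an interval $W$ such that the labels of all the maps that take a subinterval of $W$ into $W$ commute.

For a point $x$ of an active edge, write $W_r=(x-r,x+r)$. We say that $r$ is *sparse* at $x$ if no nontrivial label with shift of size at most $r/10$ acts on $W_r$.

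**Lemma 4.1.** *A periodic system is abelian. In a system that is not periodic, every point has arbitrarily small sparse radii.*

*Proof.* If two labels act on an interval with shifts that are small compared with its length, their commutator is defined at its midpoint. By (a), they commute.

Let $W$ witness periodicity. The labels with small shifts that act on $W$ lie in one maximal abelian subgroup $A$. Let a map with label $g$ take $U\subset W$ into $W$. If $a\ne1$ acts on $W$ with a small enough shift, then $a$ and $gag^{-1}$ both act on the middle half of $U$, so they commute. By malnormality, $g\in A$.

The second claim is a form of the Fine–Wilf lemma. Suppose that none of the radii $r_j=2^{-j}r_0$ is sparse, and let $a_j$ witness this for $r_j$. The commutator of $a_j$ and $a_{j+1}$ is defined at $x$, so they commute. If some $a_j$ has shift zero, the system is periodic, so assume that none does.

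Put $R_0=r_0$ and $R_{j+1}=R_j-r_j/10$. We claim that $a_j$ acts on $W_{R_j}$. A point of $W_{R_{j+1}}$ is moved monotonically to within $r_j/10$ of $x$ by a power of $a_j$. Apply $a_{j+1}$ there, and move back by the inverse power. All the points visited lie in $W_{R_j}$, and the label of the composition is $a_{j+1}$. This proves the claim by induction. Since $R_j>r_0/2$, the system is periodic. ∎

The next count replaces the Rips machine.

**Lemma 4.2.** *Let $r$ be sparse at $x$, with $W_{2r}$ contained in the edge of $x$. Let $N_r$ be the set of images of $x$ under the maps that are defined on all of $W_{2r}$. Two such maps that agree at $x$ have the same label, and $N_r$ is finite. The number of points of $N_r$ within $2r$ of an endpoint of the domain of a transfer is at most a constant $K$, independent of $r$ and $x$.*

*Proof.* Suppose that two of these maps send $x$ to points of one edge at distance at most $r/10$. One of them followed by the inverse of the other is defined on $W_r$, so its label is trivial. Hence distinct points of $N_r$ in one edge are more than $r/10$ apart. At most $41$ of them lie within $2r$ of a given point. ∎

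### Normal charts

We need Imanishi's theorem, in the following form [GLP1, Theorem 3.1].

*Let finitely many translations between open subintervals act on a finite disjoint union of bounded open intervals. Remove the finite orbits of the endpoints of their domains and ranges. What remains is a finite union of invariant open sets, each a finite union of intervals. In each of these sets, either every orbit is dense, or every orbit meets each interval exactly once.*

Let $\widetilde X$ be the universal cover of $X$. Its *leaves* are the equivalence classes obtained by collapsing the null edges and matching the points at equal $\mu$-distance in each cell. A *sheet* is a maximal set of active edges of $\widetilde X$ that are connected by transfers.

For an active edge $e$, let $M_e$ be the group of products of labels along closed sequences of transfers that start at $e$. These sequences need not have a nonempty domain. Up to a change of base point, $M_e$ is the stabilizer of a sheet.

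**Proposition 4.3.** *Let $\mu_0$ be a weight of a regular sequence. There is a refinement $X$ solved by the sequence, and a weight $\mu$ with $\mu\le\mu_0$ on its edges, with the following properties.*

1. *Either every orbit of the chains is dense in the active edges, or the transfers carry whole edges onto whole edges and connect all the active edges. In the second case the system is periodic, and some chain has a nontrivial label that is conjugate to a loop of null edges.*
2. *The two sides of a cell never have vertices at the same $\mu$-distance from its source, except at distances $0$ and $\mu(u)$. Hence the active edges of a cell of $\widetilde X$ lie in one sheet.*
3. *If the system is not abelian, then any two vertices of $\widetilde X$ on the same leaf are joined by a path of null edges.*
4. *If the system is abelian, then the groups $M_e$ are abelian.*

We call such a chart, with its weight, *normal*.

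*Proof.* An endpoint of a domain that lies inside an edge faces a vertex in some cell. By (O), we can cut along its orbit when the orbit is finite. After these cuts, each set in Imanishi's theorem is a union of active edges. Keep $\mu_0$ on one of these sets, and replace it by zero elsewhere. The set is invariant, so the result is a nonnegative cocycle on every refinement that the sequence solves. It is therefore a weight $\mu$.

Suppose that the orbits are finite. Every closed sequence of transfers is then a chain with shift zero, so $M_e$ is abelian by (a). If $M_e\neq1$, the system is periodic, and the cuts in (b) produce the required null loop without changing the transfers.

If $M_e=1$, apply Lemma 3.3 to a chain that uses every transfer. Since closed chains have trivial labels, this singles out one segment in each active edge. After cutting at their ends, these segments occur only in cells of the form $w=w'$. Tidying then leaves an edge on no cell, which contradicts regularity. This proves (1).

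Suppose that the system is not abelian. It is not periodic, so a chain that fixes a point has a trivial label. A path in a leaf between two vertices is composed of null edges and of connections. A connection is either one matching across a cell, or a matching into an active edge, followed by a chain and a matching out of an active edge. There are finitely many first and last matchings, and they determine the label of the chain. So only finitely many arrows occur as connections.

Cut along one connection for each of these arrows. The cut ends at $\mu$-distance zero from the second vertex, so the arrow becomes a path of null edges. This gives (3), which persists under further cuts. If new finite orbits of endpoints have appeared, cut along them too. All but countably many orbits are unchanged, so (1) is restored.

To obtain (2), cut one rung at each place where it fails. This does not change the transfers.

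It remains to prove (4) when the orbits are dense. Let $W$ witness that the system is abelian. The labels of the chains from $W$ to $W$ lie in a unique maximal abelian subgroup $A$. For a point of an active edge $e$, choose a chain with label $\gamma$ from that point into $W$. The subgroup $\gamma A\gamma^{-1}$ does not depend on the chain. It is therefore locally constant, and so it is a single subgroup $A_e$ along all of $e$. Transfers conjugate these subgroups to one another. Hence $M_e$ normalizes $A_e$, and so is contained in it. ∎

### Twists

A *twist* of a normal chart is an endomorphism $\tau$ of $\mathcal G$ that fixes the vertices, the null edges and the special edges, and satisfies
$$\tau(e)\in M_e\,e\qquad\text{for every active edge } e.$$
It is *invertible* if it has an inverse that is a twist.

Identify the vertices of $\widetilde X$ with the arrows that start at the base vertex, and write $\tau(v)=z(v)v$. Then $z(gv)=\tau(g)z(v)g^{-1}$, and $z$ is constant along null and special edges. Moreover,
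$$z(v)^{-1}z(v')\in\operatorname{Stab}(\Sigma)\quad\text{if } v,v' \text{ are vertices of cells of the sheet }\Sigma. \tag{4.1}$$
In particular $\tau(M_e)\subset M_e$, so compositions of twists are twists.

We will compare twists for two different weights.

> **(T)** Let $X$ be normal. Let $X'$ be a refinement of $X$ that is normal for another sequence and another weight, and suppose that this weight vanishes on the null edges of $X$. Then every twist of $X'$ is a twist of $X$.

Indeed, the active edges of $X'$ are pieces of active edges of $X$. By 4.3(2), each sheet of $X'$ lies in a sheet of $X$, so its stabilizer lies in the stabilizer of that sheet.

If the system is abelian, use the transfers to identify all the groups $M_e$ with one group $M$. Let $Z$ be the lattice of integer cocycles that vanish on the null edges. By 4.3(2), the assignment $e\mapsto a(e)e$ respects the relations exactly when $a$ is an $M$-valued cocycle. So the twists are the maps $\tau_a$ with $a\in Z\otimes M$. They satisfy $\tau_a(g)=a(g)g$ for $g\in M$.

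**Proposition 4.4.** *Let $X$ be normal for a regular sequence, and not periodic. There are successive refinements $\Gamma_0,\Gamma_1,\dots$ of $X$ that are solved by the sequence, and invertible twists $\psi_j$, with the following properties.*

1. *The map $g\mapsto g\psi_j$ is a bijection from the solutions of $\Gamma_0$ to those of $\Gamma_j$.*
2. *For $j\ge1$, this map shortens no edge of $X$ and lengthens at least one.*
3. *There is a dense orbit such that every transfer at every point of it is cut in some $\Gamma_j$.*

*Proof.* The orbits are dense, so some endpoint $x$ of a domain lies inside an active edge. It faces a vertex $y$. Let $r$ be a small sparse radius at $x$, so that $N_r$ meets every active edge.

Cut the rung from $y$ to $x$. Then cut every rung at a point of $N_r$ whose transfer is defined on the $2r$-neighbourhood of that point. These cuts can be made in turn, because such rungs lead from $x$ to every point of $N_r$. By Lemma 4.2 and (O), they produce exactly one cut point for each point of $N_r$. Call the resulting chart $\Gamma(r)$.

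In $\Gamma(r)$ each active edge of $X$ becomes a path
$$e=P_e\,w_e\,Q_e,$$
where the edge $P_e$ ends at $y$, the edge $Q_e$ starts at $y$, and $w_e$ is a word in edges that are loops at $y$. These loops are the *return words*. Any two prefixes of active edges that end at points of $N_r$ differ by the label of a chain. Hence
$$P_e\,t\,P_e^{-1}\in M_e\qquad\text{for every active } e \text{ and every return word } t. \tag{4.2}$$

On the boundary of a cell of $X$, mark the original vertices and the points of $N_r$ whose rungs in that cell were not cut. By Lemma 4.2, the number of marks is bounded independently of $r$. A cell of $\Gamma(r)$ with no mark has the form $t=t'$, for two return words. Tidy these cells away. The remaining cells have bounded total length. By regularity, every non-special edge lies on one of them.

So the tidied charts fall into finitely many isomorphism classes. We require here that isomorphisms fix the vertices, the null edges and the special edges, and respect the names $P_e$ and $Q_e$. Choose sparse radii $r_0>r_1>\cdots$ in one class, tending to zero. By Dickson's lemma, we may assume that the number of occurrences of each return word in each $w_e$ is nondecreasing in $j$. We may also assume that the total number of occurrences increases strictly.

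Put $\Gamma_j=\Gamma(r_j)$. All the tidied charts present $\mathcal G$. So there is an automorphism $\psi_j$ of $\mathcal G$ that sends each edge of the tidied $\Gamma_j$ to the corresponding edge of the tidied $\Gamma_0$. By (4.2), $\psi_j$ and its inverse are twists. Parts (1) and (3) hold by construction, and (2) follows from the choice of multiplicities. ∎

**Proposition 4.5.** *Let $X$ be normal for a regular sequence $h_n$. There is a twist $\tau$ such that $h_n\tau$ solves $X$, no edge becomes longer, and some edge becomes shorter. Either $\tau$ is invertible, or $\mu$ is nonzero on a noncyclic abelian subgroup of $L$.*

*Proof.* If the system is not periodic, take $\tau=\psi_1^{-1}$. If it is periodic, then it is abelian, and there are two cases.

- Some nontrivial label $c$ with shift zero acts on an interval $W$. Choose $\lambda\in Z$ that is positive on the active edges, with $\lambda(c)=0$. This is possible because $\mu$ is a real solution of these rational conditions.
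- There is no such label. Then $M$ has elements with arbitrarily small nonzero shifts, so it is noncyclic. Let $W$ witness periodicity. Choose any $\lambda\in Z$ that is positive on the active edges, and then a nontrivial $c$ that acts on $W$ with a very small shift.

Every active edge $e$ has a chain into $W$. So in both cases $c^{\lambda(e)}$ is the label of a chain from $e$ to itself. By (b), we may assume that $h_n(c)$ has positive exponent sum. Again by (b), the words $h_n(c^{-\lambda(e)}e)$ are positive and nonempty, and they are shorter than $h_n(e)$.

Take $\tau=\tau_{-\lambda\otimes c}$. In the first case its inverse is $\tau_{\lambda\otimes c}$. ∎

## 5. Generic sequences

For a normal chart $X$, let $\mathcal T$ be the set of all twists if the system is abelian, and the set of invertible twists otherwise. The next theorem justifies the use of $\mathcal T$ on all the solutions of a suitable refinement, including those whose own limit trees look quite different.

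**Theorem 5.1.** *Let $X$ be normal for a regular sequence. There is a refinement $X^+$, solved by that sequence, with the following property. For every faithful sequence $h_n$ of solutions of $X^+$, there are $\tau_n\in\mathcal T$ such that:*

1. *$h_n\tau_n$ is a faithful sequence of solutions of $X$;*
2. *if each special edge $e$ is given a suitable power of $t_e$ as its value, this sequence converges to an action with an associated decomposition $\Lambda$, whose special edges are those of $X$;*
3. *every element of $\mathcal T$ is modular for $\Lambda$.*

*If the system is abelian, no solution of $X^+$ kills the central group of $\Lambda$. If it is not, a cocycle that vanishes on the null edges vanishes on every noncyclic abelian subgroup of $L$.*

*Proof.* Delete the special edges. All the active edges lie in one component of what remains, and twists fix the other components. Once the theorem is proved for that component, give the special edges powers of $t_e$ whose exponents equal the rescaling constants. In the limit they become segments with trivial stabilizers, and the other components become rigid vertices. So we may assume that there are no special edges.

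**The abelian case.** There is an element $c\in M\setminus\{1\}$ that is the label of a chain from $e$ to itself for every active $e$. For finite orbits this is clear. For dense orbits, choose an interval $W$ on which chains into all the active edges are defined, and use a chain from $W$ to $W$ with nonzero shift.

Let $X^+$ be a refinement in which (b) holds for all these chains. After possibly inverting $c$, the arrow $c^me$ is a directed path for every active $e$ and all $m\ge0$. Also $c$ is conjugate to a nonempty directed loop, so no solution of $X^+$ kills it.

Let $A$ be the centralizer of $c$, and let $Z^*$ be the dual lattice of $Z$. Adjoin $Z^*$ to $\mathcal G$ as a group of loops that commutes with $A$. The new groupoid $\widehat{\mathcal G}$ has the vertex group
$$\widehat L=L*_A(A\times Z^*).$$
Let $\sigma_e\in Z^*$ be evaluation on $e$. The assignment $e\mapsto\sigma_ee$ defines a homomorphism $\iota:\mathcal G\to\widehat{\mathcal G}$. Each $a\in Z\otimes M=\operatorname{Hom}(Z^*,M)$ defines a retraction $\rho_a:\widehat{\mathcal G}\to\mathcal G$, and $\tau_a=\rho_a\iota$. In particular $\rho_0\iota$ is the identity, so $\iota$ is injective.

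Choose $\nu\in Z\otimes\mathbb R$ that is positive on the active edges, with $\sigma(\nu)\ne0$ for all nonzero $\sigma\in Z^*$. Choose $\lambda_n\in Z$ with $\lambda_n/N_n\to\nu$, where $N_n$ grows very fast, and put $\tau_n=\tau_{\lambda_n\otimes c}$. Then $h_n\tau_n$ solves $X$.

We compute the limit by Baumslag's argument [Ba]. Write an element of $\widehat L$ in reduced form $g_0\sigma_1g_1\cdots\sigma_mg_m$, with $\sigma_i\ne0$ and $g_1,\dots,g_{m-1}\notin A$. By faithfulness, the images of these interior $g_i$ under $h_n$ do not commute with $h_n(c)$. So the cancellation between consecutive powers of $h_n(c)$ is bounded independently of $N_n$. If $N_n$ grows fast enough, the rescaled length of the image under $h_n\rho_{\lambda_n\otimes c}$ tends to $\sum_i|\sigma_i(\nu)|$.

It follows that these homomorphisms are faithful on $\widehat L$. They converge to the tree obtained from the Bass–Serre tree of $\widehat L$ by replacing each vertex of type $A\times Z^*$ with a line, on which $\sigma$ translates by $\sigma(\nu)$.

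The limit tree $Y$ of $h_n\tau_n$ is the subtree formed by the images of the edges of $\widetilde X$, with $L$ acting through $\iota$. The edges of a sheet lie in one line, and the sheets form one orbit. So the intersections of $Y$ with the lines give a transverse covering with one orbit. The group $A\times Z^*$ is maximal abelian in $\widehat L$ and contains $\iota(c)$. Hence the central group is $\iota^{-1}(A\times Z^*)=A$.

The rigid vertices are cosets $\gamma L\subset\widehat L$. For the twist $\tau_a$, put
$$z(\gamma L)=\rho_a(\gamma)\rho_0(\gamma)^{-1}.$$
This is well defined and has the equivariance required in Definition 2.2. Two rigid vertices on the line $\gamma(A\times Z^*)$ can be written as $\gamma L$ and $\gamma\sigma L$. For these,
$$z(\gamma L)^{-1}z(\gamma\sigma L)=\rho_0(\gamma)\,a(\sigma)\,\rho_0(\gamma)^{-1},$$
which lies in the stabilizer of that line in $L$. So $\tau_a$ is modular. By 4.3(1), the twists are ordinary Dehn twists when $A$ is cyclic.

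**The nonabelian case.** Take $X^+=\Gamma_0$ from Proposition 4.4.

We first note a recurrence property. Let $g$ be a homomorphism from $L$ to a free group, let $\psi$ be an automorphism of $L$, and let $E$ be a finite set of elements that $g$ does not kill. Then $g\psi^m$ kills none of them for infinitely many $m$. To see this, embed the free group in $SL_2(\mathbb Z)$. The Zariski closures of the sets $\{g\psi^m:m\ge j\}$ decrease, and so they stabilize. The homeomorphism induced by $\psi$ carries each of them onto the next, so they are all equal and contain $g$. Therefore none of these sets lies in the closed set of homomorphisms that kill some element of $E$.

Choose $j(n)\to\infty$ so slowly that $h_n\psi_{j(n)}$ kills none of the first $j(n)$ nontrivial elements of $L$. By the recurrence property, there are arbitrarily large $m(n)$ for which the same holds for
$$g_n=h_n\psi_1^{m(n)}\psi_{j(n)}.$$
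By 4.4(2), we can choose $m(n)$ so that the null edges have negligible length compared with the total. Thus $g_n$ is faithful and solves every $\Gamma_j$. Let $\mu'$ be the limit of its normalized lengths.

We claim that $\mu'$ gives the same dynamics as $\mu$. The limit positions of the points of the dense orbit in 4.4(3) define a finite measure on each closed interval $[0,\mu(e)]$. The two sides of a cell carry the same measure. There is no atom at an interior point, since its orbit is infinite. An end of an edge is carried by a one-sided chain to an interior point, as otherwise the orbits near it would be finite. So there is no atom at an end either. The support is full because the orbits are dense.

Passing from $\mu$ to $\mu'$ is therefore a homeomorphism of the active edges that conjugates the transfers. The leaves, the properties in 4.3 and the failure to be abelian are all preserved. From now on we write $\mu$ for $\mu'$.

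Let $Y$ be the limit tree, formed by the images of the edges of $\widetilde X$. The natural map $f$ from these edges to $Y$ is isometric on each edge and constant on leaves. Overlaps in $Y$ between edges define labelled translations, and these form a system that contains the chains. It satisfies (a): two edges that overlap in the limit overlap in the Cayley tree, and a commutator has exponent sum zero, so it fixes the overlap.

This larger system is not abelian, so it is not periodic. In particular, arc stabilizers in $Y$ are trivial.

A *germ* is a one-sided neighbourhood of a point in a closed active edge of $\widetilde X$. Two germs are *parallel* if a chain in $\widetilde X$ carries one to the other.

**Lemma 5.2.** *Every fibre of $f$ is a single leaf, and germs with the same image are parallel.*

*Proof.* **(i) Generic fibres contain at most $K$ leaves.** Call $y\in Y$ generic if it is neither the image of a vertex nor an endpoint of the intersection of the images of two edges. All but countably many points are generic.

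An element of $L$ that carries one leaf over $y$ to another fixes an arc, and so is trivial. Hence distinct leaves over $y$ project to distinct orbits of the chains. Given finitely many of these leaves, let $x$ be the projection of a point of one of them. Form $N_r$ for the larger system, with $r$ sparse and so small that $N_r$ meets all the corresponding orbits.

Each orbit is infinite, so some transfer takes one of its points in $N_r$ out of $N_r$. That point is within $2r$ of an endpoint of the domain of the transfer. By Lemma 4.2, there are at most $K$ such orbits.

**(ii) Walls.** Fix a parallelism class of germs. The function that is $1$ on the edges containing a germ of this class, and $0$ on the other edges, has the same sum on the two sides of each cell. Since $\widetilde X$ is simply connected, it is a coboundary. So the class is a *wall*: there is a function on the leaves that jumps along an edge exactly at the germs of the class.

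It follows that if two edges meet a common leaf over each of two points of $Y$, then their germs over the arc between these points are parallel.

**(iii) Germs with the same image, based on the same leaf, are parallel.** Suppose not. Let $e(t)$ and $e'(t)$ be the points at small distance $t$ along the two germs. By (ii), their leaves are distinct for $t>0$. The walls that separate these two leaves lie exactly over the arc from $f(e(0))$ to $f(e(t))$, which has length $t$. Hence the pairs of leaves for different values of $t$ lie in different $L$-orbits.

Fix a leaf $\ell$ over a generic point. By density, there are infinitely many $t$ for which $e(t)\in g_t\ell$ for some $g_t\in L$. The leaves through the points $g_t^{-1}e'(t)$ are then distinct, and they all lie over $f(\ell)$. This contradicts (i).

**(iv) If the germs of two edges $e,e'$ are parallel over an open arc, then so are their inward germs at its ends.** Use a coordinate on the arc in which it is $(0,\delta)$, and consider the end $0$.

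Call a germ *critical* if it is based at an endpoint of the domain of a transfer. There are finitely many orbits of critical germs. Since arc stabilizers are trivial, there are finitely many orbits of parallel pairs of them. Choose a chain for each such pair, equivariantly. Let $\varepsilon<\delta$ be smaller than the lengths of the domains of these chains.

Consider the chains from $e$ to $e'$ whose domains meet $(0,\varepsilon)$. Along such a chain, transport the coordinate to each edge, and write the domain of the $i$-th transfer as $(\alpha_i,\beta_i)$. Choose the chain so that the number of indices with $\alpha_i>0$ is minimal.

Suppose that $b=\max\alpha_i$ is positive. Then $b<\varepsilon$. Look at the edge just before the first transfer with $\alpha_i=b$, and the edge just after the last one. Their germs on the left of $b$ are critical, and they are parallel to the corresponding germs of $e$ and $e'$. So they are parallel to each other.

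Replace the part of the chain between them by the chosen chain for this pair. That chain is defined on $(b-\varepsilon,b)$, which contains $(0,b)$. The result is defined just to the left of $b$, and has fewer positive $\alpha_i$, a contradiction. Hence $b\le0$, which proves (iv).

**(v) Conclusion.** Join two points of a fibre by finitely many segments of edges, with consecutive segments connected through a leaf. Suppose that the image of this path backtracks at a junction. By (iii), the two segments are parallel near the junction. By (iv) and (iii), they remain parallel for as long as their images agree.

We may therefore cancel their common part. This either removes a segment, or removes the backtracking at this junction without affecting the others. Eventually the image is a geodesic. Its two ends coincide, so no segment remains and the two points lie on one leaf. The statement about germs now follows from (iii). ∎

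We return to Theorem 5.1. By the lemma, the images of distinct sheets meet in at most a point, and that point is the image of a vertex. So these images form a transverse covering of $Y$, which is the leaf space of the foliated complex.

Density of the orbits and compactness show that each closed active edge is covered by overlapping translates of any arc. The edges of a sheet are linked by overlaps. Thus the image of a sheet is indecomposable. It is not a line, because its stabilizer is nonabelian and arc stabilizers are trivial.

Mark the images of the vertices. By the lemma and 4.3(3), two vertices with the same image are joined by null edges. So the function $z$ of a twist descends to the rigid vertices, and (4.1) shows that the elements of $\mathcal T$ are modular.

Finally, let $B<L$ be noncyclic and abelian. If $B$ contained a hyperbolic element, it would act on the axis with nontrivial elements of arbitrarily small shift, and the larger system would be periodic. So each $b\in B$ fixes a point and preserves the leaf over it. If this leaf contains a vertex, then $b$ is conjugate to a loop of null edges. Otherwise $b$ is conjugate to the label of a chain with shift zero, and $b=1$. This proves the last assertion. ∎

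## 6. A Makanin–Razborov diagram

Fix a chart $X_0$. A *step* consists of a normal refinement $X$ of $X_0$ and a refinement $X^+$ as in Theorem 5.1. It takes a solution $h$ of $X^+$ to any solution of $X^+$ of the form $h\tau$, with $\tau\in\mathcal T$. As an operation on solutions, it depends only on $X$, its active edges, its type and $X^+$. So there are countably many steps.

A set of solutions of $X_0$ is *basic* if it consists of those that can be taken by a fixed finite succession of steps, possibly empty, into one of the following:

- the set where $h^\sharp(g)=1$, for a fixed nontrivial $g\in L$;
- the set of solutions that come from a fixed simplification.

There are countably many basic sets.

**Proposition 6.1.** *If $X_0$ has a non-special edge, then finitely many basic sets cover its solutions.*

*Proof.* Call a refinement *large* if its solutions are not covered by finitely many basic sets. Call a sequence *bad* if it lies in no basic set. A bad sequence is regular, and every refinement that it solves is large. A step takes a bad sequence to a bad sequence.

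A finite set $C$ of arrows *controls* a refinement if no nonzero cocycle that vanishes on $C$ is nonnegative on all its edges.

Suppose that $X_0$ is large. Enumerate the finite sets of arrows as $C_1,C_2,\dots$, and put $\Delta_0=X_0$. Let $\Delta_i$ be a large refinement of $\Delta_{i-1}$ that is controlled by $C_i$, if there is one. Otherwise put $\Delta_i=\Delta_{i-1}$. Choose a solution $p_n$ of $\Delta_n$ outside the first $n$ basic sets. The sequence $p_n$ is bad and solves every $\Delta_i$.

Proposition 4.3 and Theorem 5.1 give a weight $\mu$ of $p_n$ and a step $(X,X^+)$ that applies to $p_n$. The set $C$ of null edges of $X$ is one of the sets $C_i$. The weight $\mu$ vanishes on $C$ and is nonnegative on $\Delta_i$, so $C$ does not control $\Delta_i$. By construction, it follows that
$$\text{no large refinement of }\Delta_{i-1}\text{ is controlled by } C. \tag{6.1}$$

Let $\Gamma$ be a common refinement of $\Delta_{i-1}$ and $X^+$ that is solved by $p_n$. Among the solutions of $\Gamma$ of the form $p_n\tau$ with $\tau\in\mathcal T$, let $q_n$ have the least total length on the edges of $\Gamma$. The sequence $q_n$ is bad.

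By (6.1), every refinement of $\Gamma$ that $q_n$ solves admits a nonzero nonnegative cocycle that vanishes on $C$. These refinements are directed, and the unit sphere of cocycles is compact. So $q_n$ has a weight that vanishes on $C$.

Apply Propositions 4.3 and 4.5 to $q_n$, the chart $\Gamma$ and this weight. We obtain a twist $\tau'$ of a refinement of $\Gamma$ such that $q_n\tau'$ is a strictly shorter solution of $\Gamma$. By (T), $\tau'$ is a twist of $X$. If the system of $X$ is not abelian, the last assertion of Theorem 5.1 excludes the second alternative in Proposition 4.5. Then $\tau'$ is invertible, and (T) applies to its inverse too.

In either case $\tau'\in\mathcal T$, which contradicts the choice of $q_n$. ∎

**Theorem 6.2** (Sela [Se2, Theorem 9.10])**.** *Every pair $(S,G)$ has a finite collection of resolutions*
$$(S,G)\to(S_1,L_1)\to\cdots\to(S_f,L_f)$$
*with the following properties.*

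1. *Each $L_i$ is a limit group, and each pair is a quotient of the preceding one.*
2. *Each $\Lambda_i$ has rigid, QH, abelian or Levitt vertex groups, and trivial or abelian edge groups. Some of its trivial edges are special, and they remain special at all later levels.*
3. *The group $L_f$ is free. The decomposition $\Lambda_f$ is a directed graph with trivial stabilizers, all its edges are special, and the generators of $S$ are directed loops in it.*
4. *Every pair homomorphism of $(S,G)$ factors through one of the resolutions.*
5. *For each resolution there are sequences $g_n^1,\dots,g_n^f$, where $g_n^i$ is a sequence of pair homomorphisms of $(S_i,L_i)$ that converges to a faithful action whose associated decomposition is $\Lambda_i$. The sequence $g_n^1$ factors through the resolution. The sequence $g_n^i$ is obtained from it by equivalences for $\Lambda_1,\dots,\Lambda_i$, and by changing the values of special edges.*

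*Proof.* It suffices to find, for every sequence of pair homomorphisms, a resolution with properties (1)–(3) and (5) through which almost all its terms factor. Indeed, suppose that no finite collection of such resolutions satisfies (4). List the pair homomorphisms, each infinitely often. The sets of indices that fail to factor through the various resolutions then lie in a common nonprincipal ultrafilter. This gives a sequence with no resolution.

**The resolution.** Given a sequence, apply Lemma 3.2 to the rose with petals $s_1,s_2,\dots$. We obtain a chart in which the $s_j$ are nonempty directed loops, and a faithful sequence of its solutions.

If the chart has a non-special edge, the sequence lies in a basic set, by Proposition 6.1. Follow the corresponding steps until the sequence first fails to be regular. Each step is applied to a faithful sequence. It contributes one level to the resolution, with the current limit group and the decomposition given by Theorem 5.1.

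If the resulting sequence is not faithful, apply Lemma 3.2 to the 1-skeleton. This replaces $L$ by a proper limit quotient. Otherwise, pass to a simplification that it solves. This keeps $L$ and lowers $d$. Repeat with the new chart.

There are only finitely many proper quotients, and between two of them $d$ drops only finitely often. So we reach a chart in which every edge is special. This graph is $\Lambda_f$. All the maps between charts are positive, so the generators of $S$ remain directed loops and special edges remain special. This gives (1)–(3), and the sequence factors through the resolution.

**Abelian groups.** We make one modification so that the limit actions will have trivial kernel. If we reach a chart that has no special edges and an abelian group $L$, we finish at once as follows.

For a homomorphism $\lambda:L\to\mathbb Z$ that is positive on $S$, let $\tau_\lambda(g)=s_1^{\lambda(g)}$. Such $\lambda$ are the integer points of a nonempty open cone. Use one level whose central vertex is $L$. A fixed surjective $\lambda$ takes the sequence to the next level, which is a circle with one special edge. If $\lambda_n\to\infty$ in the direction of an injective homomorphism $L\to\mathbb R$, then $h_n\tau_{\lambda_n}$ converges to a free action on a line. This is the generic sequence for the level of $L$.

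Every edge lies on a directed loop, so special edges do not separate. Hence an abelian chart with a special edge has trivial groups in the complement of its special edges, and admits no step. All the remaining steps therefore have nonabelian $L$. The kernel of the limit action is then trivial, since it is normal and lies in an abelian arc stabilizer.

**The generic sequences.** Let $h_n^i$ be our sequence at level $i$. At a level given by a step, let $g_n^i$ be its modification from Theorem 5.1. At the last level, give each edge $e$ the value $t_e^n$.

Twists fix the special edges, and neither the images of the other edges nor the relations imposed later involve them. So changing the values of special edges commutes with all the later operations. It follows that $g_n^1$ factors through the resolution, and that the other sequences are obtained from it as stated in (5).

These sequences take values in a free semigroup on $m$ letters: the original $k$ letters and the $t_e$. Let $a,b$ be two generators of $F_k$, and replace the $j$-th letter by
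$$a^jba^{m-j},\qquad 0\le j<m.$$
No letter $b$ cancels in the image of a reduced word, so this is a positive embedding into $F_k$. It multiplies lengths by $m+1$, up to a bounded error for each change of sign. The value of a fixed element of $L_i$ has boundedly many changes of sign. The limit actions are therefore unchanged, and all the sequences now take values in $(FS_k,F_k)$. This proves (5). ∎
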